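\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Worldline integration of the off-shell $N$-photon amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worldline formalism represents the one-loop photon amplitudes by integrals in which the photons are not ordered. We reduce these integrals, without splitting them into ordered sectors, for any number $N\ge 6$ of off-shell photons and any loop mass, in scalar and spinor QED. Only loops with at least $N/2$ propagators survive, and their coefficients do not depend on the mass. For $N\ge 8$ this leads to an explicit formula for the complete amplitude in terms of scalar boxes alone. For $N=6$ there are also triangles, with mass-independent coefficients. We further extend the chain integrals of the constant-field formalism to arbitrary graphs, and apply the reduction to quenched multi-loop integrands.
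\end{abstract}

\section{Worldline representation of the QED photon amplitudes}

Feynman's path-integral formulation of QED \cite{feynman} treats a charged loop as a single object, along which the photons are free to slide past each other. It became a practical tool in the nineties, under the influence of string theory \cite{bk,strassler,review}. For the one-loop $N$-photon amplitudes of scalar QED in four euclidean dimensions it gives the master formula
\begin{align}
\Gamma_{\rm scal}={}&(-ie)^N\int_0^\infty\frac{dT}{T}\,\frac{e^{-m^2T}}{(4\pi T)^{2}}\prod_{i=1}^N\int_0^Td\tau_i \nonumber\\
&\times\exp\Big\{\sum_{i,j}\big[\half G_{ij}k_i\cdot k_j-i\dot G_{ij}\eps_i\cdot k_j+\half\ddot G_{ij}\eps_i\cdot\eps_j\big]\Big\}\Big|_{{\rm lin}(\eps_1,\ldots,\eps_N)},
\label{master}
\end{align}
where $G_{ij}=|\tau_i-\tau_j|-(\tau_i-\tau_j)^2/T$. Spin adds closed cycles of the Green's function $G_{Fij}={\rm sgn}(\tau_i-\tau_j)$.

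Formula \eqref{master} contains all orderings of the photons. It also holds off-shell, so that it can be used as a building block at higher loops. To profit from these properties one has to perform the integrals without returning to ordered sectors, which was called the fundamental problem of worldline integration in \cite{emms}. That paper solves the case of polynomial integrands. At finite energy, Ahmadiniaz et al.\ \cite{source} showed how to integrate out one leg of the on-shell four-photon amplitude. They also discussed the chain integrals that govern the low-energy limit in a constant field \cite{als}. Later work has treated four-point amplitudes \cite{banda,update}, two- and three-loop topologies built from them \cite{update}, and the off-shell $N$-photon form factors at the integrand level \cite{ftv}. For a massive loop and general $N$, closed results are known in the low-energy limit \cite{msv,als,ace}, and the lack of a formula at generic momenta is pointed out in \cite{ace}.

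More is known for a massless loop and on-shell photons. Special helicity configurations have been computed for all $N$ \cite{mahlon}, and the six-photon amplitudes completely \cite{binoth,bg} (with a mass, numerically \cite{opp6}). The work closest to ours is that of Bjerrum-Bohr and Vanhove \cite{bv} and of Badger, Bjerrum-Bohr and Vanhove \cite{bbv}. They discovered that an unordered integration-by-parts removes two powers of the loop momentum for each propagator that it cancels. They concluded that the massless on-shell amplitudes with $N\ge8$ contain only boxes. The two-for-one counting used below is their idea. Their reduction also generates dimension-shifted integrals, whose cancellation needs a separate argument.

Here we carry out the integration-by-parts before the loop momentum is integrated out. In this form it requires neither a mass-shell condition nor a regularization, and it can be pursued to the end. Our results, for both scalar and spinor QED, are the following.
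\begin{enumerate}
\item For even $N\ge6$ and arbitrary real momenta, the amplitude is a sum of worldline integrals with at least $N/2$ vertices and mass-independent numerators. These are given by a recursion in which no ordering is chosen, eqs.~\eqref{rec} and \eqref{red}.
\item For generic momenta, on-shell or off-shell, and any mass, the amplitude is the explicit sum \eqref{main} of scalar boxes, plus triangles if $N=6$. There are no bubbles, tadpoles or rational terms.
\item In a constant field, all worldline integrals occurring at any order in the photon momenta are given by the single formula \eqref{forest}.
\end{enumerate}

\section{Worldline representation with a loop momentum}

We take $m>0$, and $N\ge6$ even, since the odd amplitudes vanish by Furry's theorem. For now the momenta are real, with $\sum_ik_i=0$. No condition is imposed on $k_i^2$ or $\eps_i\cdot k_i$. For a set $S$ of legs we write $k_S=\sum_{i\in S}k_i$.

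Let $\rho=\{A_0,\ldots,A_{p-1}\}$ be a partition of the legs into $p$ blocks, with momenta $K_a=k_{A_a}$. Each block is one vertex on the loop. The block $A_0$ containing leg $N$ is the \emph{root} and is fixed at $\tau=0$. The others have independent positions $\tau_a\in(0,T)$. The momentum flowing along the loop is
\[
\ell(\tau)=\ell+\sum_{a\ge1}\theta(\tau-\tau_a)K_a .
\]
With $\theta_{ab}=\theta(\tau_a-\tau_b)=1-\theta_{ba}$, the mean of the momenta entering and leaving a vertex is
\[
P_a=\ell+\half K_a+\sum_{b\ne0,a}\theta_{ab}K_b\quad(a\ge1),\qquad P_0=\ell-\half K_0 .
\]
For a polynomial $Q(\ell,\theta)$ we define the unordered integral
\begin{equation}
\av{Q}_\rho=\int\frac{d^4\ell}{\pi^2}\int_0^\infty dT\prod_{a=1}^{p-1}\int_0^Td\tau_a\;Q\,W,\qquad
W=e^{-\int_0^Td\tau\,[\ell(\tau)^2+m^2]} .
\label{bracket}
\end{equation}
Throughout, $\deg Q$ is the \emph{total degree in $\ell$ and the $\theta_{ab}$ together}. A single ordered sector contributes to \eqref{bracket} the Feynman integral
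\begin{equation}
\int\frac{d^4\ell}{\pi^2}\,\frac{Q}{D_0\cdots D_{p-1}},\qquad D_j=(\ell+q_j)^2+m^2,
\label{sector}
\end{equation}
where $q_0=0$ and the $q_j$ are the partial sums of the $K_a$. Thus \eqref{bracket} converges absolutely if $2p-\deg Q>4$. For $Q=1$ we denote \eqref{sector} by $I_p$.

The scalar effective action is $\int_0^\infty\frac{dT}{T}\,{\rm Tr}\,e^{-TH}$ with $H=(-i\partial+eA)^2+m^2$. We insert $A=\sum_i\eps_ie^{ik_i\cdot x}$ and take the multilinear term of the Dyson series. Fixing the root at $\tau=0$ cancels the factor $1/T$, and we obtain
\begin{equation}
\Gamma=\frac{e^N}{16\pi^2}\sum_\rho\av{V_\rho}_\rho,\qquad
V_\rho^{\rm scal}=\prod_{\{i\}\in\rho}(2\eps_i\cdot P_i)\prod_{\{i,j\}\in\rho}(-2\eps_i\cdot\eps_j).
\label{start}
\end{equation}
Here $V_\rho=0$ if some block has more than two legs. The minus signs of the one-photon vertices have dropped out because their number is even. The gaussian $\ell$-integration turns \eqref{start} into \eqref{master}, the two-photon blocks supplying the delta functions in $\ddot G_{ij}$.

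For spinor QED we use the squared Dirac operator, with $\{\gamma^\mu,\gamma^\nu\}=2\delta^{\mu\nu}$. Then \eqref{start} holds with
\[
V_\rho^{\rm spin}=-\half\,\tr\,{\cal P}\prod_{\{i\}\in\rho}(2\eps_i\cdot P_i+\Sigma_i)\prod_{\{i,j\}\in\rho}(-2\eps_i\cdot\eps_j),\qquad
\Sigma_i=\half[\gamma\cdot k_i,\gamma\cdot\eps_i],
\]
where ${\cal P}$ denotes path ordering. By Wick's theorem, the path-ordered trace of a product of $\Sigma$'s is a sum of products of cycles $G_{Fi_1i_2}\cdots G_{Fi_ni_1}$, $n\ge2$, with constant coefficients. Each $\Sigma_i$ belongs to exactly one cycle.

Such a cycle equals $(-1)^{(n-s)/2}$, where $s$ is the sum of its $n$ sign functions. These cannot all be equal, so $s$ takes at most $n-1$ values. The cycle can therefore be written as a polynomial of degree $n-2$ in $s$, and hence in the $\theta_{ab}$. Since $\rho$ has $2p-N$ one-photon blocks, it follows that
\begin{equation}
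\deg V_\rho^{\rm scal}\le2p-N,\qquad
\deg\big(V_\rho^{\rm spin}+2V_\rho^{\rm scal}\big)\le2p-N-2 .
\label{deg}
\end{equation}
These bounds are the only input from QED that the reduction needs.

\section{Integrating out photon legs without ordering}

The weight $W$ is continuous in $\tau_a$. Increasing $\tau_a$ lengthens the segment with momentum $P_a-\half K_a$ and shortens the one with momentum $P_a+\half K_a$, so that
\[
\frac{\partial W}{\partial\tau_a}=Y_aW,\qquad Y_a\equiv2K_a\cdot P_a .
\]
A polynomial $Q(\ell,\theta)$ is piecewise constant in $\tau_a$, with jumps at the other vertices. Integrating by parts therefore gives
\begin{equation}
\av{Y_aQ}_\rho=\sum_{b\ne a}\av{\Delta_{ab}Q}_{\rho/ab}\qquad(a\ge1),
\label{pinch}
\end{equation}
where $\rho/ab$ is the partition with $A_a$ and $A_b$ merged, and
\begin{align}
\Delta_{ab}Q&=\Big[Q\big|_{\theta_{ab}=0}-Q\big|_{\theta_{ab}=1}\Big]_{\theta_{ac}=\theta_{bc}}\qquad(b\ge1),\nonumber\\
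\Delta_{a0}Q&=Q(\ell,\theta)\big|_{\theta_{ac}=1}-Q(\ell-K_a,\theta)\big|_{\theta_{ac}=0}.
\label{Delta}
\end{align}
The substitutions are made for all other non-root blocks $c$. The first line comes from the jump at $\tau_a=\tau_b$. The second combines the endpoints $\tau_a=T$ and $\tau_a=0$, after a shift $\ell\to\ell-K_a$ in the latter. Each endpoint term converges separately if $2p-1-\deg Q\ge6$, which will always be the case.

Formula \eqref{pinch} integrates out vertex $a$, and the result is valid for every ordering of the remaining vertices. The one-leg formulas of \cite{source} arise from the same integration-by-parts, applied after the $\ell$-integration to four on-shell photons. In an ordered sector, \eqref{pinch} is just the cancellation of propagators by $Y_a=D_{\rm after}-D_{\rm before}$.

What the sum over sectors adds is the inequality
\begin{equation}
\deg\Delta_{ab}Q\le\deg Q-1 ,
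\label{drop}
\end{equation}
with $\Delta_{ab}Q=0$ for constant $Q$. For $b\ge1$, the monomials without $\theta_{ab}$ cancel in \eqref{Delta}, and all others lose at least one degree. For $b=0$, the monomials containing some $\theta_{ac}$ lose at least one degree. On the remaining ones $\Delta_{a0}$ acts as a finite difference in $\ell$, which again lowers the degree. Together with the factor $Y_a$, each merger thus removes two degrees.

To use this on a general numerator, split $\ell=\ell_\parallel+\ell_\perp$, with $\ell_\parallel$ in the span of the $K_a$. Choose vectors $v_a$ such that $\ell_\parallel=\sum_{a\ge1}v_a\,(K_a\cdot\ell)$. For example, take the dual basis of a maximal independent subset of the $K_a$, and set the other $v_a$ to zero. The definition of $Y_a$ then gives
\[
\ell=\hat\ell+\half\sum_av_aY_a,\qquad
\hat\ell\equiv\ell_\perp-\sum_av_a\Big(\half K_a^2+\sum_{b\ne0,a}\theta_{ab}\,K_a\cdot K_b\Big).
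\]
By Taylor's formula, any polynomial can be decomposed as
\begin{equation}
Q(\ell,\theta)=Q(\hat\ell,\theta)+\sum_aY_a\,Q_a,\qquad
Q_a\equiv\half\int_0^1dt\;(v_a\cdot\partial_\ell Q)\big(\hat\ell+t(\ell-\hat\ell),\theta\big).
\label{taylor}
\end{equation}
Since $\hat\ell$ is affine in $\ell$ and $\theta$, the first term has degree at most $\deg Q$, and $\deg Q_a\le\deg Q-1$.

We now apply \eqref{taylor} and \eqref{pinch} to \eqref{start}, beginning with $p=N$ and working downwards. The total numerator arriving at the partition $\rho$ is
\begin{equation}
R_\rho=V_\rho+\sum_{(\rho',a,b):\ \rho'/ab=\rho}\Delta_{ab}\,(R_{\rho'})_a ,
\label{rec}
\end{equation}
and the part of it that stays there is $C_\rho(\ell_\perp,\theta)\equiv R_\rho(\hat\ell,\theta)$. By \eqref{deg} and \eqref{drop}, induction on decreasing $p$ gives $\deg R_\rho\le2p-N$. In particular $R_\rho=0$ for $p<N/2$. We arrive at
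\begin{equation}
\boxed{\;\Gamma=\frac{e^N}{16\pi^2}\sum_{\rho:\ p\ge N/2}\av{C_\rho(\ell_\perp,\theta)}_\rho,\qquad \deg C_\rho\le2p-N .\;}
\label{red}
\end{equation}
This holds for all real momenta. The mass appears nowhere in \eqref{rec}, so the $C_\rho$ are independent of it. Every term of \eqref{red} is at least as convergent as the original $N$-gon diagrams. By contrast, each step of a Passarino--Veltman reduction \cite{pv} of a single diagram can worsen the convergence by one power.

For the combination $\Gamma_{\rm spin}+2\Gamma_{\rm scal}$, the second bound in \eqref{deg} improves \eqref{red} to
\begin{equation}
p\ge N/2+1,\qquad\deg C_\rho\le2p-N-2 .
\label{susy}
\end{equation}

\section{The $N$-photon amplitudes in terms of box integrals}
\label{sec-box}

Let us call the momenta \emph{generic} if two conditions hold. First, in every partition into at most five blocks, the momenta of all blocks but one are linearly independent. Second, no six of the points $q_j$ of an ordered sector lie on a sphere. This excludes only a proper algebraic subset. We will show that then
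\begin{equation}
\boxed{\;\Gamma=\frac{e^N}{16\pi^2}\Big[\sum_{(A,B,C,D)}d_{ABCD}\,I_4(k_A,k_B,k_C,k_D)+\delta_{N6}\sum_{(A,B,C)}c_{ABC}\,I_3(k_A,k_B,k_C)\Big].\;}
\label{main}
\end{equation}
The sums run over the ordered partitions of the legs into four or three non-empty blocks with $N\in A$. The first sum has fewer than $4^N/4$ terms. The massive scalar integrals $I_3$ and $I_4$ are known combinations of dilogarithms \cite{tv}.

The coefficients are built from tree amplitudes ${\cal A}_S$, which follow from a Berends--Giele recursion \cite{berends} over subsets of the legs:
\begin{align}
{\cal A}_S(\ell)&=-\sum_{i\in S}\big[\eps_i\cdot(2\ell+2k_S-k_i)+\Sigma_i\big]J_{S\setminus i}-2\sum_{\{i,j\}\subset S}\eps_i\cdot\eps_j\,J_{S\setminus\{i,j\}},\nonumber\\
J_S&=\frac{{\cal A}_S(\ell)}{(\ell+k_S)^2+m^2},\qquad J_\emptyset=1 .
\label{tree}
\end{align}
In scalar QED one sets $\Sigma_i=0$. The box coefficients are
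\begin{equation}
d_{ABCD}=\half\sum_\pm\Big[{\cal A}_D(\ell+k_A+k_B+k_C)\,{\cal A}_C(\ell+k_A+k_B)\,{\cal A}_B(\ell+k_A)\,{\cal A}_A(\ell)\Big]_{\ell=\ell_\pm},
\label{d}
\end{equation}
with $-\half\tr$ applied to the product in spinor QED. Here $\ell_\pm$ are the two common zeros of the four propagators $D_j$ of the box, given explicitly below. Formula \eqref{d} is the familiar quadruple cut \cite{bcf}. The content of \eqref{main} is that, for $N\ge8$, nothing has to be added to it.

For the proof, note that for generic momenta $\ell_\perp=0$ whenever $p\ge5$. For $p=4$ we have $\ell_\perp=(n\cdot\ell)\,n$, with $n$ a unit vector orthogonal to the $K_a$. The degree bound in \eqref{red} thus leaves only the following terms:
\begin{itemize}
\item for $N\ge8$, four-dimensional \emph{scalar} integrals $I_p$ with $p\ge N/2\ge4$;
\item for $N=6$, scalar integrals $I_p$ with $p\ge3$, and boxes with the numerators $n\cdot\ell$ and $(n\cdot\ell)^2$.
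\end{itemize}

What remains are standard relations between scalar integrals \cite{melrose,nv,bdk}, which we recall in the form needed. For $p\ge6$, pick six of the $q_j$ and solve $\sum\beta_j=0$, $\sum\beta_jq_j=0$. The six points are not on a sphere, so we can normalize $\sum\beta_jq_j^2=1$. Then $\sum\beta_jD_j=1$, which reduces $I_p$ to integrals $I_{p-1}$.

For $p\le5$ there is a unique vector $\ell_*$ in the span of the $q_j$ such that all $r_j=\ell_*+q_j$ have the same length. Define $M$ and $b_j$ by
\[
M^2=m^2+r_j^2,\qquad\sum_jb_j=1,\qquad\sum_jb_jr_j=0 .
\]
For a box, $\ell_\pm=\ell_*\pm iMn$. The Feynman denominator is $F=M^2-(\sum_j\alpha_jr_j)^2$. Let $S_p(\nu)=\Gamma(\nu)\int F^{-\nu}$, integrated over the simplex of the $\alpha_j$. Then $I_p=S_p(p-2)$ and $I_4[(n\cdot\ell)^2]=\half S_4(1)$. The vector field $X=\sum_j(\alpha_j-b_j)\partial_{\alpha_j}$ satisfies $XF=2(F-M^2)$, and Gauss' theorem for $F^{-\nu}X$ gives
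\[
(p-1-2\nu)\,S_p(\nu)+2M^2S_p(\nu+1)=\sum_jb_j\,S^{(j)}_{p-1}(\nu),
\]
where the superscript means that $D_j$ is omitted. The cases $(p,\nu)=(5,2)$ and $(4,1)$, together with the symmetry under $\ell_\perp\to-\ell_\perp$, yield
\begin{equation}
I_5=\sum_j\frac{b_j}{2M^2}I_4^{(j)},\qquad
I_4[n\cdot\ell]=0,\qquad
I_4[(n\cdot\ell)^2]=-M^2I_4+\half\sum_jb_jI_3^{(j)} .
\label{three}
\end{equation}
This establishes the form of \eqref{main}.

To identify the coefficients, we follow a cut through the reduction. Every integrand that has occurred belongs to a cyclically ordered partition. Suppose that its blocks can be grouped into consecutive runs forming $A,B,C,D$, in this order. Then we route the momentum $\ell$ into $A$, delete the four propagators between the runs, and average the rest over $\ell=\ell_\pm$. To all other integrands we assign zero. This linear operation gives \eqref{d} on \eqref{start}, and it selects the coefficient $d_{ABCD}$ in \eqref{main}. It is unaffected by shifts of $\ell$ and by cancellations of propagators. These account for all our steps except \eqref{three}, so only those three relations need to be checked.

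Let us add to a box or triangle one more point $q_{\rm new}$. Let it lie at a height $h>0$, in the direction of a unit vector $\hat e$, above the affine span of the other points. Suppose that the centre of the circumscribed sphere thereby moves by $x\hat e$. On the cut of the original polygon one has, by elementary geometry,
\begin{equation}
D_{\rm new}=2h\,(\hat e\cdot\ell+x),\qquad b_{\rm new}=\frac xh,\qquad M_{\rm new}^2=M^2+x^2 .
\label{geom}
\end{equation}
The cut of a pentagon is therefore
\[
\half\sum_\pm\frac1{2h(x\pm iM)}=\frac{b_{\rm new}}{2M_{\rm new}^2},
\]
in agreement with the first relation in \eqref{three}. The other two relations are respected because $n\cdot\ell_\pm=\pm iM$. This proves \eqref{d}.

\section{The six-photon amplitudes and the on-shell limit}

For the triangle coefficients we use Forde's prescription \cite{forde}. Let $n_1,n_2$ be an orthonormal basis of the plane orthogonal to $k_A$ and $k_B$, and let $n_\pm=n_1\pm in_2$. The three propagators of the triangle vanish on the curve
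\[
\ell(t)=\ell_*+\frac{iM}2\big(t\,n_++t^{-1}n_-\big).
\]
Let $[f]_0$ be the mean of the $t^0$ coefficients in the Laurent expansions of $f$ at $t=\infty$ and at $t=0$. Then
\begin{equation}
c^{\rm scal}_{ABC}=\Big[{\cal A}_C(\ell+k_A+k_B)\,{\cal A}_B(\ell+k_A)\,{\cal A}_A(\ell)\big|_{\ell=\ell(t)}\Big]_0,\qquad
c^{\rm spin}_{ABC}=-2\,c^{\rm scal}_{ABC}.
\label{c}
\end{equation}

The proof is as before, with three deleted propagators and $[\,\cdot\,]_0$ in place of the average. Every undeleted propagator grows at both ends of the curve, so scalar boxes and pentagons give zero. For a box containing our triangle, choose $n_1=\hat e$ and $n_2=n$. Then $\xi\equiv\hat e\cdot\ell=\frac{iM}2(t+t^{-1})$ and $(n\cdot\ell)^2=-M^2-\xi^2$. By \eqref{geom},
\[
\frac{n\cdot\ell}{D_{\rm new}}\to\pm\frac i{2h},\qquad
\frac{(n\cdot\ell)^2}{D_{\rm new}}=-\frac{\xi-x}{2h}+O(\xi^{-1})
\]
at the two ends. Thus $[\,\cdot\,]_0$ gives $0$ and $\half b_{\rm new}$, as \eqref{three} requires. The relation between spinor and scalar QED follows from \eqref{susy}, which for $N=6$ allows only scalar integrals with $p\ge4$.

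The triangles arise only from the $C_\rho$ and the $b_j$. Hence \emph{their coefficients do not depend on the mass}, although this is not manifest in \eqref{c}.

As an example, take three pairs of photons. On the cut, each two-photon tree obeys the Ward identity. At either end of the curve we may therefore replace $\eps_i$ by the corresponding vector
\[
e_i^\pm=\eps_i-\frac{n_\pm\cdot\eps_i}{n_\pm\cdot k_i}\,k_i .
\]
The pole terms of the trees then tend to zero, and only the seagull terms remain:
\begin{equation}
c^{\rm scal}_{12,34,56}=-4\sum_\pm(e_1^\pm\cdot e_2^\pm)(e_3^\pm\cdot e_4^\pm)(e_5^\pm\cdot e_6^\pm).
\end{equation}
This does not vanish identically, as one sees by taking all $\eps_i$ orthogonal to $n_\pm$. So the absence of triangles does not extend below $N=8$. The absence of bubbles at $N=6$, and the factor $-2$ in \eqref{c}, agree with the massless on-shell results of \cite{binoth,bg}.

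Let us now relax the reality of the momenta. Since $m>0$, the functions $\Gamma$, $I_3$ and $I_4$ are analytic in the momenta near zero. The coefficients \eqref{d} and \eqref{c} are rational functions. By \eqref{geom}, they can have poles only at the zeros of $M^2$ for some pentagon, or of the Gram determinant of a partition into three, four or five blocks. Formula \eqref{main} therefore holds for complex momenta away from these zeros, and it extends to the physical region by the usual analytic continuation.

None of these Gram determinants vanishes identically on-shell. To see this, refine the partition to five blocks and take the photons in each block collinear. This gives massless five-point kinematics, where all of them are generically nonzero. Thus \eqref{main} also gives every helicity component of the massive on-shell amplitudes.

\section{Low-energy expansion in a constant field to all orders}

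In a constant field, \eqref{master} acquires a determinant factor and matrix-valued Green's functions ${\cal G}_B$, ${\cal G}_F$ \cite{shai,rss}. At leading order in the photon momenta one needs only integrals over chains and cycles, which were obtained in \cite{als,source}. At higher orders general graphs appear, and we now evaluate those.

Rescale $\tau_i=Tu_i$ and define
\[
E_{ij}(z)=\frac{e^{z\dot G_{ij}}}{\sinh z}=\sum_{n\in\mathbb Z}\frac{e^{2\pi in(u_i-u_j)}}{z+i\pi n}.
\]
The eigenvalues of $-ieFT$ are $\pm z_1,\pm z_2$. On the eigenspace with eigenvalue $z$, the Green's functions are
\begin{gather}
\dot{\cal G}_{Bij}=E_{ij}(z)-\frac1z,\qquad
{\cal G}_{Bij}=\frac T{2z}\big(\dot G_{ij}-\dot{\cal G}_{Bij}\big),\qquad
\ddot{\cal G}_{Bij}=2\delta(\tau_i-\tau_j)-\frac{2z}TE_{ij}(z),\nonumber\\
{\cal G}_{Fij}=e^{i\pi(u_i-u_j)}E_{ij}\big(z+\tfrac{i\pi}2\big),\qquad
\dot G_{ij}=\lim_{z\to0}\Big(E_{ij}(z)-\frac1z\Big).
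\label{green}
\end{gather}
The phases in ${\cal G}_F$ cancel around each closed cycle, and the delta functions merely identify two legs. Every order of the momentum expansion thus reduces to graphs whose oriented edges $g=(i,j)$ carry factors $E_{ij}(z_g)$.

Number the edges, and choose as roots any set of vertices, at distinct positions, that meets each connected component. Integrating over all other vertices gives
\begin{equation}
\int\prod_{v\ {\rm not\ a\ root}}du_v\prod_gE_g(z_g)=\sum_{\cal F}\ \prod_{g\in{\cal F}}\frac1{\omega_g}\ \prod_{g\notin{\cal F}}\bar E_g .
\label{forest}
\end{equation}
The sum runs over the spanning forests with exactly one root in each tree, and the factors are as follows.
\begin{enumerate}
\item Deleting $g\in{\cal F}$ separates a set $S$ of vertices from its root. Then $\omega_g$ is the sum of $\pm z_{g'}$ over all edges $g'$ joining $S$ to its complement, with a plus sign for those crossing in the same direction as $g$.
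\item If $g=(i,j)\notin{\cal F}$ has its ends in different trees, with roots $r$ and $r'$, then $\bar E_g=E_{rr'}(z_g)$.
\item Otherwise $g$ closes a cycle in ${\cal F}$, and $\bar E_g=\coth z_g\pm1$. The plus sign applies if the lowest-numbered edge of this cycle runs in the same sense as $g$.
\end{enumerate}

The proof adapts Gaudin's method for Matsubara sums \cite{gaudin}. Take generic $z_g$, and shift the argument $u_i-u_j$ of each edge by a variable $\delta_g$. Absorb the root positions into the $\delta_g$, so that all roots become a single vertex. The Fourier coefficients of the integral with respect to the $\delta_g$ are $\prod_g1/x_g$, with $x_g=z_g+i\pi n_g$, if $n$ is conserved at every integrated vertex. Otherwise they vanish.

For a conserved $n$ and any non-empty set $S$ of integrated vertices, the signed sum of the $x_g$ over the edges leaving $S$ is a nonzero constant, independent of $n$. If all these edges occur in a denominator, this relation splits the fraction into terms with one factor fewer. The cancelled edge joins $S$ to its complement, which no previously cancelled edge does. So the cancelled edges always form a forest, and the process stops when they form a spanning one. The result is Gaudin's identity
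\[
\prod_g\frac1{x_g}=\sum_{\cal F}\prod_{g\in{\cal F}}\frac1{\omega_g}\prod_{g\notin{\cal F}}\frac1{x_g}.
\]
The coefficient of ${\cal F}$ is found by taking the residue at $x_g=0$ for all $g\notin{\cal F}$, where the remaining $x_g$ equal $\omega_g$.

In the term ${\cal F}$, the $n_g$ with $g\notin{\cal F}$ are independent. Summing over each of them gives $E(z_g)$, evaluated at the signed sum of the $\delta$'s around the cycle closed by $g$. Finally we let the auxiliary shifts tend to zero, with $\delta_1\gg\delta_2\gg\cdots>0$. The integral is continuous in this limit, and $E(z)$ tends to $\coth z\pm1$ as its argument tends to $0^\pm$. This proves \eqref{forest}.

For a chain with both ends rooted, each forest omits one edge, and \eqref{forest} reduces to the self-reproduction formula of \cite{als,source}. For three parallel edges, with $c_g=\coth z_g$, it gives
\[
\frac{(c_2-1)(c_3-1)+(c_1+1)(c_3-1)+(c_1+1)(c_2+1)}{z_1+z_2+z_3}
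=\frac{\sinh(z_1+z_2+z_3)}{(z_1+z_2+z_3)\prod_g\sinh z_g},
\]
as does direct integration.

The values of $z_g$ required by \eqref{green} are not generic, but the integrals are analytic there. One replaces $z_g$ by $z_g+tw_g$, with generic $w_g$, and takes the constant term in $t$. The shifts by $i\pi/2$ cancel in the $\omega_g$, since a fermion cycle enters and leaves any $S$ equally often. Hence, for every $N$ and at every order in the momenta, a single $T$-integral remains. Apart from $e^{-m^2T}$, a power of $T$ and the determinant factor, its integrand is a polynomial in $\coth z_{1,2}$ and $\tanh z_{1,2}$, with coefficients rational in $z_1$ and $z_2$. The first derivative correction to the effective action was obtained long ago by direct integration \cite{gs}.

\section{Application to multi-loop amplitudes}

The quenched $(L+1)$-loop $N$-photon amplitude is obtained by sewing $L$ pairs of legs, with momenta $\pm l_1,\ldots,\pm l_L$, of the one-loop amplitude with $N+2L$ photons. These momenta are not generic, but \eqref{red} does not require them to be. It applies, for instance, to the six-photon amplitude inside the three-loop photon propagator. In general, the sum over all insertions of the internal photons leaves only terms with at least $N/2+L$ propagators on the matter loop.

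One might fear that this is achieved at the price of Gram determinants depending on the $l_r$. For $N\ge2L+8$ and generic external momenta, these can be avoided altogether. Take one of the sewn legs as the root. A non-constant numerator $R_\rho$ requires $p\ge N/2+L+1$. At most $2L$ blocks contain sewn legs, so at least $N/2-L+1\ge5$ blocks consist of external photons only. Any four of those span momentum space, and we can use their dual basis for the $v_a$.

The whole matter loop then becomes a sum of scalar integrals $I_p$ with $p\ge N/2+L$. Their coefficients are independent of the mass, rational in the external momenta, and \emph{polynomial} in the $l_r$. This is an identity between integrands at fixed four-dimensional $l_r$. We have not attempted the remaining integrations.

\section{Some remarks on the range of the method}

For $N\ge8$ and generic momenta, the reduction to scalar $p$-gons uses only cancellations of propagators and shifts of $\ell$ by external momenta. It therefore holds with the same coefficients at finite temperature, where the $\ell_0$-integral becomes a Matsubara sum. The last step, from pentagons to boxes, does use Lorentz invariance.

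The reduction \eqref{red} needs no ordering, but the scalar integrals in \eqref{main} do refer to a cyclic order of their four corners. The formula is also subject to the usual numerical cancellations near vanishing Gram determinants and at low energy. The case $N=4$, whose individual diagrams diverge, has been left out.

Finally, the method shows why colour-ordered gluon amplitudes behave differently. Fixing an order amounts to multiplying the numerator by $\theta_{21}\theta_{32}\cdots\theta_{N-1,N-2}$. This raises its degree by $N-2$, and the bound \eqref{red} then no longer excludes triangles, bubbles or tadpoles.

\begin{thebibliography}{99}
\bibitem{feynman} R.P. Feynman, Phys. Rev. 80 (1950) 440; Phys. Rev. 84 (1951) 108.
\bibitem{bk} Z. Bern and D.A. Kosower, Nucl. Phys. B 379 (1992) 451.
\bibitem{strassler} M.J. Strassler, Nucl. Phys. B 385 (1992) 145.
\bibitem{review} C. Schubert, Phys. Rept. 355 (2001) 73, hep-th/0101036.
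\bibitem{emms} J.P. Edwards, C.M. Mata, U. M\"uller and C. Schubert, SIGMA 17 (2021) 065, arXiv:2106.12071.
\bibitem{source} N. Ahmadiniaz, V.M. Banda Guzm\'an, J.P. Edwards, M.A. Lopez-Lopez, C.M. Mata, L.A. Rodriguez Chac\'on, C. Schubert and R. Shaisultanov, \emph{Worldline integration of photon amplitudes}, arXiv:2407.07383.
\bibitem{als} N. Ahmadiniaz, M.A. Lopez-Lopez and C. Schubert, Phys. Lett. B 852 (2024) 138610, arXiv:2312.07047.
\bibitem{banda} V.M. Banda Guzm\'an, JHEP 07 (2025) 159, arXiv:2505.04157.
\bibitem{update} V.M. Banda Guzm\'an, J.P. Edwards, C.M. Mata Zamora, L.A. Rodriguez Chac\'on and C. Schubert, \emph{Integration techniques for worldline integrals}, arXiv:2603.18442.
\bibitem{ftv} X. Feal, A. Tarasov and R. Venugopalan, arXiv:2603.25962.
\bibitem{msv} L.C. Martin, C. Schubert and V.M. Villanueva Sandoval, Nucl. Phys. B 668 (2003) 335, hep-th/0301022.
\bibitem{ace} I. Ahumada, P. Copinger and J.P. Edwards, arXiv:2507.22308.
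\bibitem{mahlon} G. Mahlon, Phys. Rev. D 49 (1994) 2197, hep-ph/9311213.
\bibitem{binoth} T. Binoth, G. Heinrich, T. Gehrmann and P. Mastrolia, \emph{Six-photon amplitudes}, hep-ph/0703311.
\bibitem{bg} C. Bernicot and J.-Ph. Guillet, \emph{Six-photon amplitudes in scalar QED}, arXiv:0711.4713.
\bibitem{opp6} G. Ossola, C.G. Papadopoulos and R. Pittau, \emph{Numerical evaluation of six-photon amplitudes}, arXiv:0704.1271.
\bibitem{bv} N.E.J. Bjerrum-Bohr and P. Vanhove, \emph{Absence of triangles in maximal supergravity amplitudes}, arXiv:0805.3682.
\bibitem{bbv} S. Badger, N.E.J. Bjerrum-Bohr and P. Vanhove, \emph{Simplicity in the structure of QED and gravity amplitudes}, arXiv:0811.3405.
\bibitem{pv} G. Passarino and M. Veltman, Nucl. Phys. B 160 (1979) 151.
\bibitem{tv} G. 't Hooft and M. Veltman, Nucl. Phys. B 153 (1979) 365.
\bibitem{berends} F.A. Berends and W.T. Giele, Nucl. Phys. B 306 (1988) 759.
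\bibitem{bcf} R. Britto, F. Cachazo and B. Feng, Nucl. Phys. B 725 (2005) 275, hep-th/0412103.
\bibitem{melrose} D.B. Melrose, Nuovo Cim. A 40 (1965) 181.
\bibitem{nv} W.L. van Neerven and J.A.M. Vermaseren, Phys. Lett. B 137 (1984) 241.
\bibitem{bdk} Z. Bern, L. Dixon and D.A. Kosower, Nucl. Phys. B 412 (1994) 751.
\bibitem{forde} D. Forde, Phys. Rev. D 75 (2007) 125019, arXiv:0704.1835.
\bibitem{shai} R. Shaisultanov, Phys. Lett. B 378 (1996) 354.
\bibitem{rss} M. Reuter, M.G. Schmidt and C. Schubert, Ann. Phys. 259 (1997) 313, hep-th/9610191.
\bibitem{gaudin} M. Gaudin, Nuovo Cim. 38 (1965) 844.
\bibitem{gs} V.P. Gusynin and I.A. Shovkovy, J. Math. Phys. 40 (1999) 5406.
\end{thebibliography}

\end{document}
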